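\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\def\depth{\operatorname{depth}}
\def\lk{\operatorname{lk}}
\def\conv{\operatorname{conv}}
\def\cl{\operatorname{cl}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\a{{\mathbf a}}
\def\b{{\mathbf b}}
\def\w{{\mathbf w}}
\def\y{{\mathbf y}}
\def\mm{{\mathfrak m}}
\def\A{{\mathcal A}}
\def\D{{\Delta}}
\def\G{{\Gamma}}

\begin{document}

\title{Sequentially Cohen--Macaulay powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the Stanley--Reisner ideal of a simplicial complex $\D$. It is known that all symbolic powers $I^{(t)}$ are Cohen--Macaulay if and only if $\D$ is a matroid. We solve the corresponding problem for non-pure complexes: all $I^{(t)}$ are sequentially Cohen--Macaulay if and only if the facets of $\D$ have a weighted exchange property. In this case all $I^{(t)}$ are clean. We also give a polyhedral criterion, which applies as well to the integral closures of the powers of an arbitrary monomial ideal. In contrast to pure complexes and to edge ideals, no fixed power decides the problem, and the sequentially Cohen--Macaulay property can be lost and regained arbitrarily often. As a by-product, we classify the sequentially Cohen--Macaulay matroidal ideals.
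\end{abstract}

\maketitle

\section*{Introduction}

Let $R = k[x_1,\dots,x_n]$ be a polynomial ring over a field $k$ and $V = \{1,\dots,n\}$. For $F \subseteq V$ put $P_F = (x_i \mid i \notin F)$. If $I$ is the Stanley--Reisner ideal of a simplicial complex $\D$ on $V$, its {\em symbolic powers} are
$$I^{(t)} = \bigcap_{F \text{ facet of } \D} P_F^t.$$

Minh and Trung \cite{MT} and Varbaro \cite{Va} proved that all $I^{(t)}$ are Cohen--Macaulay if and only if $\D$ is a matroid. Terai and Trung \cite{TT} showed that it suffices to test one exponent $t \ge 3$. Bandari and Soleyman Jahan \cite{BS} found that the symbolic powers of a matroid are even clean. For the integral closures of the powers of a monomial ideal, Cohen--Macaulayness was characterized by Hoa and T.N. Trung \cite{HT}.

Cohen--Macaulay ideals are unmixed. For ideals with components of different dimensions, the appropriate notion is Stanley's sequential Cohen--Macaulayness \cite{St}, and much less is known. Very recently, Minh and Vu \cite{MV} settled the case of edge ideals. They showed that all symbolic powers of an edge ideal are sequentially Cohen--Macaulay if and only if the graph has no induced $P_4$, $C_4$ or $P_3 \sqcup P_3$, and they obtained a similar list for ordinary powers. Here again one exponent $t \ge 3$ suffices. Their proof rests on the recursive structure of $P_4$-free graphs. This leaves the following problems:
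\begin{itemize}
\item For which complexes $\D$ are all $I^{(t)}$ sequentially Cohen--Macaulay?
\item Can this be decided by a fixed power?
\end{itemize}

We solve both problems. For $\w \in \RR^n$ and $A \subseteq V$ write $\w(A) = \sum_{i \in A} w_i$, and write $F - i$ for $F \setminus \{i\}$. We say that $\D$ has the {\em weighted exchange property} if
\begin{equation}
\w(G \setminus F) \le \sum_{i \in F \setminus G} \max\big\{\w(A) \mid A \subseteq G \setminus F,\ (F - i) \cup A \in \D\big\} \tag{$*$}
\end{equation}
for all facets $F,G$ with $|F| \le |G|$ and all $\w \in \RR_{\ge 0}^n$. Thus a vertex of the smaller facet may be traded for several vertices of the larger one. The pure complexes with this property are exactly the matroids (Remark \ref{pure}).
\medskip

\noindent{\bf Theorem \ref{main}}.
The following conditions are equivalent:\par
{\rm (1)} $I^{(t)}$ is sequentially Cohen--Macaulay for all $t \ge 1$.\par
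{\rm (2)} $I^{(t)}$ is clean for all $t \ge 1$.\par
{\rm (3)} $I^{(t)}$ is sequentially $(S_2)$ for infinitely many $t$.\par
{\rm (4)} $\D$ has the weighted exchange property.
\medskip

In particular, the answer does not depend on $k$. There is also a geometric answer, which is not restricted to squarefree ideals. Let $Y$ be a finite non-empty set of non-zero vectors in $\RR_{\ge 0}^n$, and let
$$I_t(Y) = \big(x^\a \mid \a \cdot \y \ge t \text{ for all } \y \in Y\big).$$
The symbolic powers of a squarefree monomial ideal and the integral closures of the powers of any monomial ideal are families of this form. Put
$$Z(\y) = \{i \mid y_i = 0\}, \quad Y_d = \{\y \in Y \mid |Z(\y)| \ge d\}, \quad Q_d = \conv(Y_d) + \RR_{\ge 0}^n.$$
We say that $Y$ satisfies the {\em edge condition} if $|Z(\y) \cap Z(\y')| \ge d-1$ for every $d$ and every bounded edge $[\y,\y']$ of $Q_d$.
\medskip

\noindent{\bf Theorem \ref{polyhedral}}.
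All ideals $I_t(Y)$ are sequentially Cohen--Macaulay if and only if infinitely many of them are sequentially $(S_2)$, if and only if $Y$ satisfies the edge condition.
\medskip

For a pure complex, the edge condition is the description of matroid polytopes by their edges due to Gelfand, Goresky, MacPherson and Serganova \cite{GGMS}. Theorem \ref{polyhedral} covers the ordinary powers of all normal monomial ideals. For the ordinary powers of a non-normal monomial ideal the edge condition is necessary but not sufficient, and the answer may depend on $k$ (Example \ref{field}).

Concerning the second problem, we show that it suffices to test one exponent beyond a bound which depends on $\dim \D$. This dependence cannot be removed.
\medskip

\noindent{\bf Theorem \ref{gaps}}.
For every $s \ge 1$ there is a complex on $2s+3$ vertices for which $I^{(t)}$ fails to be sequentially Cohen--Macaulay if and only if $2sc+3 \le t \le 2(s+1)c-1$ for some integer $c$.
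\medskip

For $s = 1$ we get an ideal in five variables whose $t$-th power, symbolic or ordinary, is sequentially Cohen--Macaulay exactly for $t \le 6$ and $t = 8$.

That ideal is matroidal, which means that it is generated by the bases of a matroid. Herzog and Hibi \cite{HH} classified the Cohen--Macaulay matroidal ideals. Jafari, Mafi and Saremi \cite{JMS} raised the problem of classifying the sequentially Cohen--Macaulay ones and solved it in degree two and in some further cases; see also \cite{MNS}. One of our lemmas leads quickly to the full answer.
\medskip

\noindent{\bf Theorem \ref{nested}}.
A matroidal ideal is sequentially Cohen--Macaulay if and only if the cyclic flats of the matroid form a chain.
\medskip

Section 1 translates the sequential conditions into the language of degree complexes. Sections 2 and 3 contain the polyhedral and the combinatorial criterion, and Section 4 treats single powers.

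The ideals whose powers we study are non-zero and proper. We attribute a property of $R/J$ to the ideal $J$. For matroid terminology see \cite{Ox}.

\section{Preliminaries}

Let $J$ be a monomial ideal. For $d \ge 0$ let $J_{[d]}$ be the intersection of the primary components of $J$ of dimension at least $d$, with $J_{[d]} = R$ if there are none. Each module $J_{[d+1]}/J_{[d]}$ is zero or unmixed of dimension $d$. The ideal $J$ is {\em sequentially Cohen--Macaulay} if all these modules are Cohen--Macaulay \cite{Sc,St}. We call $J$ {\em sequentially $(S_2)$} if all of them satisfy Serre's condition $(S_2)$; compare \cite{HTYZ}.

Following Dress \cite{Dr}, $J$ is {\em clean} if there is a chain of monomial ideals from $J$ to $R$ whose successive quotients have the form $R/P$ with $P$ a minimal prime of $J$. Clean ideals are sequentially Cohen--Macaulay \cite[Corollary 4.3]{HP}.

The {\em degree complex} of $J$ at $\a \in \NN^n$ is
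$$\D_\a(J) = \{F \subseteq V \mid x^\a \notin JR[x_i^{-1} \mid i \in F]\}.$$
Let $\mm$ be the maximal homogeneous ideal of $R$. We use Takayama's formula \cite{Ta} in the following form; see \cite[Section 1]{MT}. If $\b \in \ZZ^n$, $S = \{i \mid b_i < 0\}$, and $\a \in \NN^n$ agrees with $\b$ outside $S$, then
$$H_\mm^i(R/J)_\b \cong \widetilde H^{i-|S|-1}(\lk_{\D_\a(J)} S; k).$$
The right-hand side is zero if $S \notin \D_\a(J)$.

For a complex $\G$ let $\G_{[d]}$ be the subcomplex generated by the faces with at least $d$ vertices. In a monomial primary decomposition of $J$, consider the components which do not contain $x^\a$. The complex $\D_\a(J)$ is generated by the sets $F$ such that $P_F$ is the radical of one of them. Therefore
$$\D_\a(J_{[d]}) = \D_\a(J)_{[d]}.$$

The next lemma is a version of the criterion of Jafari and Sabzrou \cite[Proposition 2.23]{JS}.

\begin{Lemma} \label{criterion}
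The following conditions are equivalent:\par
{\rm (1)} $J$ is sequentially Cohen--Macaulay.\par
{\rm (2)} $\depth R/J_{[d]} \ge d$ whenever $J_{[d]} \neq R$.\par
{\rm (3)} For all $d$, all $\a \in \NN^n$ and all faces $S$ of $\G = \D_\a(J)_{[d]}$, we have $\widetilde H^j(\lk_\G S; k) = 0$ for $j < d-|S|-1$.
\end{Lemma}

\begin{proof}
The depth lemma, applied to the exact sequences
$$0 \to J_{[d+1]}/J_{[d]} \to R/J_{[d]} \to R/J_{[d+1]} \to 0,$$
shows that (1) and (2) are equivalent. Takayama's formula for $J_{[d]}$ shows that (2) and (3) are equivalent.
\end{proof}

Note that (2) and (3) always hold for $d \le 1$. For $d = 2$, condition (3) just says that no complex $\D_\a(J)_{[2]}$ is disconnected.

All our necessary conditions will come from the following observation.

\begin{Lemma} \label{ridge}
Assume that $J$ is sequentially $(S_2)$. Let $F \neq G$ be facets of $\D_\a(J)$ with $|F| \le |G|$. Then there is a vertex $i \in F \setminus G$ such that $F - i$ lies in a facet of $\D_\a(J)$ other than $F$.
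\end{Lemma}

\begin{proof}
Put $d = |F|$ and $\G = \D_\a(J)_{[d]}$. Among the facets $H \neq F$ of $\G$ containing $F \cap G$, choose one for which $S = F \cap H$ is maximal. It suffices to show that $|S| = d-1$.

By the choice of $H$, the facet $F \setminus S$ of $\lk_\G S$ is disjoint from all other facets of this link. So the link is disconnected. It is a degree complex of the ideal of $k[x_i \mid i \notin S]$ obtained from $J_{[d]}$ by setting $x_i = 1$ for $i \in S$. By Takayama's formula, the quotient by that ideal has non-zero first local cohomology. Hence $\depth (R/J_{[d]})_{P_S} \le 1$.

The module $R/J_{[d]}$ has a filtration with quotients $J_{[e+1]}/J_{[e]}$, $e \ge d$. The localization of such a quotient at $P_S$ is zero or has dimension $e - |S|$. If $|S| \le d-2$, condition $(S_2)$ would give $\depth (R/J_{[d]})_{P_S} \ge 2$, a contradiction.
\end{proof}

\section{A polyhedral criterion}

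Let $Y$, $Y_d$ and $Q_d$ be as in the introduction, and write $I_t = I_t(Y)$. Inverting the variables $x_i$, $i \in F$, removes precisely those inequalities $\a \cdot \y \ge t$ for which $F \not\subseteq Z(\y)$. Therefore
\begin{equation} \label{degree}
\D_\a(I_t)_{[d]} = \big\langle Z(\y) \mid \y \in Y_d,\ \a \cdot \y < t \big\rangle.
\end{equation}

We first pass from edges to faces of any dimension. For a face $\Phi$ of $Q_d$ let $Z(\Phi)$ be the set of coordinates which vanish on $\Phi$.

\begin{Lemma} \label{faces}
If $Y$ satisfies the edge condition, then $|Z(\Phi)| \ge d - \dim \Phi$ for every non-empty bounded face $\Phi$ of $Q_d$.
\end{Lemma}

\begin{proof}
The vertices of $\Phi$ belong to $Y_d$. Choose a vertex $\y$ of $\Phi$ for which $e = |Z(\y)|$ is least. Then $e \ge d$ and $\Phi \subseteq Q_e \subseteq Q_d$. Hence $\Phi$ is also a face of $Q_e$.

Let $r = \dim \Phi$. There are edges $[\y,\y_1],\dots,[\y,\y_r]$ of $\Phi$ which span its affine hull. By the edge condition for $Q_e$, each set $Z(\y_j)$ misses at most one element of $Z(\y)$. So $Z(\Phi) = Z(\y) \cap Z(\y_1) \cap \dots \cap Z(\y_r)$ has at least $e - r$ elements.
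\end{proof}

We also need a standard fact on polyhedra.

\begin{Lemma} \label{contractible}
Let $Q \subseteq \RR_{\ge 0}^n$ be a polyhedron and $\a \in \RR_{>0}^n$. Let $K(Q)$ be the complex of the faces of $Q$ contained in the half-space $\a \cdot \y < t$. If $Q$ meets this half-space, then $K(Q)$ is a non-empty contractible complex of polytopes.
\end{Lemma}

\begin{proof}
Since $\a$ is positive, the faces in $K(Q)$ are bounded, and $\a \cdot \y$ attains its minimum on $Q$ at a vertex. So $K(Q)$ is non-empty. Choose $t' < t$ larger than $\a \cdot \y$ for all vertices $\y$ of $K(Q)$. Then $Q' = Q \cap \{\a \cdot \y \le t'\}$ is a polytope. Its faces outside $K(Q)$ come in pairs
$$\Phi \cap \{\a \cdot \y \le t'\}, \qquad \Phi \cap \{\a \cdot \y = t'\},$$
where $\Phi$ is a face of $Q$ crossing the hyperplane $\a \cdot \y = t'$. The second member of a pair is a facet of the first. Removing the pairs in order of decreasing dimension collapses $Q'$ onto $K(Q)$.
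\end{proof}

\begin{Proposition} \label{sufficient}
If $Y$ satisfies the edge condition, then $I_t$ is sequentially Cohen--Macaulay for all $t \ge 1$.
\end{Proposition}

\begin{proof}
We check condition (3) of Lemma \ref{criterion}. Let $S$ be a face of $\G = \D_\a(I_t)_{[d]}$ and put $m = d - |S| - 1$. We may assume $m \ge 0$. Adding a small positive number to each coordinate of $\a$ does not change the right-hand side of \eqref{degree}. So we may work with a positive real vector $\a$.

For $T \subseteq V \setminus S$ let $Q^T$ be the possibly empty face of $Q_d$ on which the coordinates in $S \cup T$ vanish. Every point of $Q_d$ is coordinatewise at least a convex combination of points of $Y_d$. Hence $Q^T$ meets the half-space $\a \cdot \y < t$ if and only if some point of $Y_d \cap Q^T$ lies in it. By \eqref{degree}, this means $T \in \lk_\G S$.

Put $K = K(Q^\emptyset)$ and $K_i = K(Q^{\{i\}})$ for $i \notin S$. For $T \neq \emptyset$ we have $\bigcap_{i \in T} K_i = K(Q^T)$. By Lemma \ref{contractible}, this complex is contractible if $T \in \lk_\G S$, and it is empty otherwise. By the nerve theorem \cite[Section 10]{Bj}, $\lk_\G S$ is homotopy equivalent to $K' = \bigcup_{i \notin S} K_i$.

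Let $\Phi$ be a cell of $K$ with $\dim \Phi \le m$. By Lemma \ref{faces}, $|Z(\Phi)| \ge |S|+1$. So $\Phi$ belongs to some $K_i$. Thus $K'$ is a subcomplex of the contractible complex $K$ which contains its $m$-skeleton. It follows that $\widetilde H^j(K';k) = 0$ for $j < m$.
\end{proof}

For the converse we choose a degree which singles out two facets. For symbolic powers of edge ideals, degree complexes with just two facets were used by Hien, Lam and Trung \cite[Theorem 2.4]{HLT} to detect depth one.

\begin{Proposition} \label{necessary}
Assume that $Y$ does not satisfy the edge condition, and let $c \in \NN$. For $t \gg 0$, no monomial ideal $J$ with $I_{t+c} \subseteq J \subseteq I_t$ is sequentially $(S_2)$.
\end{Proposition}

\begin{proof}
Let $[\y,\y']$ be an edge of $Q_d$ such that $F = Z(\y)$ and $G = Z(\y')$ satisfy $|F \cap G| \le d-2$. We may assume $d \le |F| \le |G|$. The interior points of the edge have zero set $F \cap G$, so they do not belong to $Y_d$.

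Choose $\w$ whose minimum on $Q_d$ is attained exactly on this edge. Since the edge is bounded, $\w$ is positive. After scaling,
$$\w \cdot \y = \w \cdot \y' < 1 < \w \cdot \y'' \quad \text{for all } \y'' \in Y_d \setminus \{\y,\y'\}.$$
Let $a_i = \lfloor tw_i \rfloor$. For $t \gg 0$ we have $\a \cdot \y < t$, $\a \cdot \y' < t$, and $\a \cdot \y'' \ge t+c$ for all such $\y''$. By \eqref{degree}, both $\D_\a(I_t)_{[d]}$ and $\D_\a(I_{t+c})_{[d]}$ equal $\langle F,G \rangle$. Hence $\D_\a(J)_{[d]} = \langle F,G \rangle$.

A facet of $\D_\a(J)$ containing a set $F - i$, $i \in F$, has at least $d$ vertices, and it is not $G$ because $|F \cap G| \le d-2$. So it is $F$. By Lemma \ref{ridge}, $J$ is not sequentially $(S_2)$.
\end{proof}

Propositions \ref{sufficient} and \ref{necessary} together prove the following result.

\begin{Theorem} \label{polyhedral}
The following conditions are equivalent:\par
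{\rm (1)} $I_t(Y)$ is sequentially Cohen--Macaulay for all $t \ge 1$.\par
{\rm (2)} $I_t(Y)$ is sequentially $(S_2)$ for infinitely many $t$.\par
{\rm (3)} $Y$ satisfies the edge condition.
\end{Theorem}

\begin{Corollary} \label{closure}
Let $I$ be a monomial ideal, and write its Newton polyhedron as $\{\a \in \RR_{\ge 0}^n \mid \a \cdot \y \ge 1 \text{ for all } \y \in Y\}$. Then all integral closures $\overline{I^t}$ are sequentially Cohen--Macaulay if and only if $Y$ satisfies the edge condition. This is the case if $I^t$ is sequentially $(S_2)$ for infinitely many $t$.
\end{Corollary}

\begin{proof}
We have $\overline{I^t} = I_t(Y)$; see \cite[Section 1.4]{HS}. Let $x^{\b_1},\dots,x^{\b_c}$ generate $I$. If $x^\a \in \overline{I^{t+c}}$, then $\a \ge \sum \lambda_j \b_j$ for some real $\lambda_j \ge 0$ with sum $t+c$. Rounding the $\lambda_j$ down gives $x^\a \in I^t$. So Proposition \ref{necessary} applies to $J = I^t$.
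\end{proof}

The edge condition has to be checked for each $d$ separately.

\begin{Example}
Let $I = (x_1x_2,x_1x_3,x_4x_5,x_4x_6)$ be the edge ideal of $P_3 \sqcup P_3$. Then $I^{(t)} = I_t(Y)$, where $Y$ consists of the $0$--$1$ vectors with zero sets $\{1,4\}$, $\{1,5,6\}$, $\{2,3,4\}$ and $\{2,3,5,6\}$. The bounded edges of $Q_2$ are the sides of a square, and they cause no obstruction. In $Q_3$ one corner is missing. The diagonal joining the disjoint sets $\{1,5,6\}$ and $\{2,3,4\}$ becomes an edge, so the edge condition fails.
\end{Example}

Theorem \ref{polyhedral} does not extend to the ordinary powers of all monomial ideals.

\begin{Example} \label{field}
Let $J \subset k[z_1,\dots,z_6]$ be the Stanley--Reisner ideal of the six-vertex triangulation $\Sigma$ of the real projective plane. Put $I = (x^2,y^2) + xyJ$ in $R = k[x,y,z_1,\dots,z_6]$. Then $I^t = (x^2,y^2)^t + xyJ(x^2,y^2)^{t-1}$, and there is an exact sequence
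$$0 \to k[\Sigma]^{\oplus t} \to R/I^t \to R/(x,y)^{2t} \to 0.$$
The summands on the left are generated by the monomials $x^iy^{2t-i}$ with $i$ odd. So every $I^t$ is sequentially $(S_2)$, while $I^t$ is sequentially Cohen--Macaulay if and only if $k$ does not have characteristic $2$.
\end{Example}

\section{Symbolic powers and the weighted exchange property}

In this section $I$ is the Stanley--Reisner ideal of $\D$. Then $I^{(t)} = I_t(Y)$, where $Y$ consists of the incidence vectors of the complements of the facets of $\D$. By \eqref{degree}, the facets of $\D_\a(I^{(t)})$ are the facets $F$ of $\D$ with $\a(V \setminus F) < t$; see also \cite[Lemma 1.5]{MT}.

\begin{Remark} \label{pure}
Inequality $(*)$ always holds if $|F \setminus G| = 1$, since we may take $A = G \setminus F$.

If $\D$ is pure, the sets $A$ in $(*)$ have at most one element. For $0$--$1$ vectors $\w$, inequality $(*)$ is then Hall's condition for a bijection $\pi \colon F \setminus G \to G \setminus F$ such that all sets $(F - i) \cup \{\pi(i)\}$ are facets. Conversely, such a bijection gives $(*)$ for all $\w$. The existence of these bijections implies the basis exchange axiom, and they exist in every matroid by a theorem of Brualdi \cite{Br}. So a pure complex has the weighted exchange property if and only if it is a matroid.
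\end{Remark}

\begin{Proposition} \label{violation}
There is a number $t_0$, depending only on $\dim \D$, such that $\D$ has the weighted exchange property if $I^{(t)}$ is sequentially $(S_2)$ for some $t \ge t_0$.
\end{Proposition}

\begin{proof}
Suppose that $(*)$ fails for $F,G,\w$. We may assume that $\w$ is integral and supported on $G \setminus F$. Put $p = |F \setminus G|$ and $s = \w(G \setminus F)$. The inequality involves only $p$ families of subsets of $G \setminus F$, and for given $\dim \D$ there are finitely many such configurations up to relabeling. So we can choose $\w$ with $ps^2$ bounded in terms of $\dim \D$. We show that $I^{(t)}$ is not sequentially $(S_2)$ for $t > ps^2$.

Write $t-1 = Ns + r$ with $0 \le r < s$. Then $N \ge ps$. Let $\b$ be obtained from $N\w$ by adding $r$ to one coordinate in $G \setminus F$. For $i \in F \setminus G$ put
$$m_i = \max\{\b(A) \mid A \subseteq G \setminus F,\ (F - i) \cup A \in \D\}.$$
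The right-hand side of $(*)$ is at most $s-1$. Hence
$$\sum_{i \in F \setminus G} (m_i+1) \le N(s-1) + p(r+1) \le Ns \le t-1.$$
Put $a_i = m_i+1$ for $i \in F \setminus G$ and $a_i = b_i$ otherwise. Then $\a(V \setminus F) = t-1$ and $\a(V \setminus G) \le t-1$. So $F$ and $G$ are facets of $\D_\a(I^{(t)})$.

Let $H \neq F$ be a facet of $\D$ containing $F - i$, where $i \in F \setminus G$. Then $i \notin H$, and $\a(H) \le \a(F) - a_i + m_i = \a(F) - 1$. Thus $\a(V \setminus H) \ge t$, and $H \notin \D_\a(I^{(t)})$. Now Lemma \ref{ridge} gives the claim.
\end{proof}

The main step towards cleanness is a non-pure form of the greedy property of matroids. Let $\w \in \RR_{>0}^n$ give different weights to different subsets of $V$. We say that a facet $G$ {\em precedes} a facet $F$ if $|G| > |F|$, or if $|G| = |F|$ and $\w(G) > \w(F)$.

\begin{Lemma} \label{greedy}
Assume that $\D$ has the weighted exchange property. If $G$ precedes $F$, there is a facet $H$ preceding $F$ with $|F \setminus H| = 1$ and $\w(H) \ge \min\{\w(F),\w(G)\}$.
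\end{Lemma}

\begin{proof}
First consider arbitrary facets $B \neq C$ with $|B| \le |C|$. Let $m_i$, $i \in B \setminus C$, be the maxima in $(*)$ for this pair. The set $T = \{i \mid m_i > 0\}$ is non-empty, and
$$\sum_{i \in T} (m_i - w_i) \ge \w(C) - \w(B).$$
So $m_i - w_i \ge \min\{0, \w(C) - \w(B)\}$ for some $i \in T$. Let $A$ attain $m_i$, and let $B'$ be a facet containing $(B - i) \cup A$. We call $B'$ a {\em step from $B$ towards $C$}. It satisfies
$$B \setminus B' = \{i\}, \qquad |B'| \ge |B|, \qquad \w(B') \ge \min\{\w(B),\w(C)\}.$$
If $\w(C) > \w(B)$, then $\w(B') > \w(B)$ because $B' \neq B$. If $|B'| = |B|$, then $|B' \setminus C| = |B \setminus C| - 1$.

Let $d = |F|$. If some facet with at least $d$ vertices is heavier than $F$, a step from $F$ towards it gives the required $H$. So assume that $F$ is the heaviest facet with at least $d$ vertices. Then $|G| > d$, and we may replace $G$ by the heaviest facet with more than $d$ vertices. We will show that $|F \setminus G| = 1$, so that $H = G$ works.

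Let $\A$ be the set of facets which have at least $d$ vertices and are heavier than $G$. Its members have exactly $d$ vertices, and $F \in \A$. A step from $B \in \A$ towards $G$ either equals $G$, or lies in $\A$ and has fewer vertices outside $G$ than $B$. Hence some $E \in \A$ satisfies $|E \setminus G| = 1$. Choose the heaviest such $E$.

Suppose that $E \neq F$. Let $B$ be a step from $E$ towards $F$. Then $\w(B) > \w(E)$, so $B \in \A$ and $|B \setminus G| \le 2$. By the choice of $E$, the set $B \setminus G$ consists of two vertices $i,j$. Put
$$q = |G \setminus B| \ge 3, \qquad \delta = \w(B) - \w(G) > 0, \qquad \lambda = \frac{\delta}{q-2}.$$
Let $A \subseteq G \setminus B$ be such that $D = (B - i) \cup A \in \D$. We claim that
\begin{equation} \label{shift}
\w(A) + \lambda|A| < w_i + \lambda.
\end{equation}
This is clear if $A = \emptyset$.

Let $|A| = 1$. Then $|D| = d$ and $|D \setminus G| = 1$. If $D$ is a facet, then $\w(D) \le \w(E)$ by the choice of $E$. Otherwise $D$ lies in a facet with more than $d$ vertices, and $\w(D) \le \w(G)$. In both cases $\w(D) < \w(B)$. So $\w(A) < w_i$, which gives \eqref{shift}.

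Let $|A| \ge 2$. Then $D$ lies in a facet with more than $d$ vertices. That facet contains $j$, so it is not $G$. Hence $\w(D) < \w(G)$, that is, $\w(A) < w_i - \delta$. Moreover $|A| \le q-1$, since otherwise $D$ would properly contain $G$. As $(q-1)\lambda - \delta = \lambda$, we get \eqref{shift} again.

The same estimate holds with $j$ in place of $i$. Now apply $(*)$ to $B$, $G$ and the vector $\w + (\lambda,\dots,\lambda)$. By \eqref{shift}, the right-hand side is less than $w_i + w_j + 2\lambda$. The left-hand side is
$$\w(G \setminus B) + q\lambda = w_i + w_j - \delta + q\lambda = w_i + w_j + 2\lambda.$$
This contradiction shows that $E = F$.
\end{proof}

\begin{Proposition} \label{clean}
If $\D$ has the weighted exchange property, then $I^{(t)}$ is clean for all $t \ge 1$.
\end{Proposition}

\begin{proof}
Consider the pairs $(F,\b)$, where $F$ is a facet of $\D$ and $\b \in \NN^{V \setminus F}$ has coordinate sum $|\b| < t$. Let $M(F,\b)$ be the set of all $\a \in \NN^n$ whose restriction to $V \setminus F$ is $\b$. The union of these sets consists of the exponents of the monomials outside $I^{(t)}$.

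Put $\varepsilon = (2^{-1},\dots,2^{-n})$. List the pairs as $(F_1,\b_1),\dots,(F_N,\b_N)$, ordered first by decreasing $|F|$ and then by increasing $|\b| + \varepsilon(V \setminus F)$. Ties occur only between pairs with the same facet, and we break them arbitrarily. Let
$$U_j = M(F_1,\b_1) \cup \dots \cup M(F_j,\b_j).$$
Lowering an entry of $\b$ gives an earlier pair, so $U_j$ is closed under lowering coordinates. The monomials $x^\a$ with $\a \notin U_j$ therefore span an ideal $J_j$, and $R = J_0 \supseteq \dots \supseteq J_N = I^{(t)}$. It suffices to show that $J_{j-1}/J_j \cong R/P_{F_j}$.

Write $(F,\b) = (F_j,\b_j)$. Let $\a \in M(F,\b)$ and $\w = \a + \varepsilon$. This vector is positive and gives different weights to different subsets of $V$. For any facet $G$, the inequalities $\a(V \setminus G) < t$ and $\w(V \setminus G) < t$ are equivalent. Hence $\a \in U_{j-1}$ if and only if there is a facet $G$ such that
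\begin{equation} \label{earlier}
G \text{ precedes } F \text{ with respect to } \w, \quad \text{and} \quad \w(V \setminus G) < t.
\end{equation}
Since $\w(V \setminus F) < t$, Lemma \ref{greedy} shows that we only need to consider facets $G$ with $|F \setminus G| = 1$.

Fix such a facet, say with $F \setminus G = \{i\}$, and let $\a$ vary in $M(F,\b)$. Then $\w(V \setminus F)$ is constant, and $\w(V \setminus G)$ is $a_i$ plus a constant. So \eqref{earlier} amounts to an upper bound on $a_i$. Taking all these facets together, we find numbers $c_i \in \NN$, $i \in F$, with
$$M(F,\b) \setminus U_{j-1} = \{\a \in M(F,\b) \mid a_i \ge c_i \text{ for all } i \in F\}.$$
Thus the monomials in $J_{j-1} \setminus J_j$ are the products of $x^\b \prod_{i \in F} x_i^{c_i}$ with the monomials of $k[x_i \mid i \in F]$. This gives $J_{j-1}/J_j \cong R/P_F$.
\end{proof}

\begin{Theorem} \label{main}
Let $I$ be the Stanley--Reisner ideal of $\D$. The following conditions are equivalent:\par
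{\rm (1)} $I^{(t)}$ is sequentially Cohen--Macaulay for all $t \ge 1$.\par
{\rm (2)} $I^{(t)}$ is clean for all $t \ge 1$.\par
{\rm (3)} $I^{(t)}$ is sequentially $(S_2)$ for infinitely many $t$.\par
{\rm (4)} $\D$ has the weighted exchange property.\par
\noindent In {\rm (3)} one exponent $t \ge t_0$ suffices, where $t_0$ depends only on $\dim \D$.
\end{Theorem}

\begin{proof}
The implications (2)$\Rightarrow$(1)$\Rightarrow$(3) hold for any monomial ideals. Proposition \ref{violation} gives (3)$\Rightarrow$(4) and the last statement. Proposition \ref{clean} gives (4)$\Rightarrow$(2).
\end{proof}

By Theorem \ref{polyhedral}, the weighted exchange property is also equivalent to the edge condition for the complements of the facets.

Linear programming duality turns $(*)$ into the statement that $G \setminus F$ has a fractional cover by sets $A$ with $(F - i) \cup A \in \D$, using total weight one for each $i \in F \setminus G$. We do not know whether this cover can always be chosen integral, as it can for matroids.

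\begin{Question}
Let $\D$ have the weighted exchange property, and let $F,G$ be facets with $|F| \le |G|$. Is $G \setminus F$ a union of sets $A_i$, $i \in F \setminus G$, with $(F - i) \cup A_i \in \D$?
\end{Question}

\section{Behavior of a single power}

We now show that the number $t_0$ of Theorem \ref{main} must grow with the dimension. Let $s \ge 1$, let $W$ be a set of $2s+1$ vertices, and let $u,v$ be two further vertices. Let $\D^s$ be the complex with facets
$$W, \qquad \{u,v\}, \qquad A \cup \{u\}, \qquad A \cup \{v\} \qquad (A \subset W,\ |A| = s).$$

\begin{Theorem} \label{gaps}
Let $I$ be the Stanley--Reisner ideal of $\D^s$. Then $I^{(t)}$ fails to be sequentially Cohen--Macaulay if and only if
$$2sc+3 \le t \le 2(s+1)c-1$$
for some integer $c$.
\end{Theorem}

\begin{proof}
Let $\D'$ be generated by all facets of $\D^s$ except $\{u,v\}$, and let $I'$ be its Stanley--Reisner ideal. The facets of $\D'$ other than $W$ are the bases of a matroid. Each of them is smaller than $W$ and has one vertex outside $W$. By Remark \ref{pure}, $\D'$ has the weighted exchange property. So $I'^{(t)}$ is sequentially Cohen--Macaulay.

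The complexes $\D_\a(I^{(t)})$ and $\D_\a(I'^{(t)})$ differ at most by the facet $\{u,v\}$. Hence $I^{(t)}$ satisfies condition (3) of Lemma \ref{criterion} for $d \neq 2$. All facets have at least two vertices. So $I^{(t)}$ fails to be sequentially Cohen--Macaulay if and only if some $\D_\a(I^{(t)})$ is disconnected.

The complex $\D_\a(I'^{(t)})$ is not disconnected, and $\{u,v\}$ meets every facet except $W$. Thus $\D_\a(I^{(t)})$ is disconnected if and only if its facets are exactly $W$ and $\{u,v\}$. This means
$$a_u + a_v \le t-1, \qquad \a(W) \le t-1, \qquad \min\{a_u,a_v\} + \a(B) \ge t$$
for all $B \subset W$ with $|B| = s+1$. The best choice is $a_u = a_v = \lfloor (t-1)/2 \rfloor$. The last inequality then reads $\a(B) \ge h$, where $h = \lfloor t/2 \rfloor + 1$.

Under this constraint the least value of $\a(W)$ is $h + s\lceil h/(s+1) \rceil$. Indeed, the $s+1$ smallest entries on $W$ have sum at least $h$, so each of the other $s$ entries is at least $\lceil h/(s+1) \rceil$. Spreading $h$ as evenly as possible over $s+1$ entries attains the bound.

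Therefore a suitable $\a$ exists if and only if $h \le (s+1)c$ and $h + sc \le t-1$ for some integer $c$. The first inequality is equivalent to $t \le 2(s+1)c-1$, and the second to $t \ge 2sc+3$.
\end{proof}

The intervals in Theorem \ref{gaps} are non-empty exactly for $c \ge 2$, so the first failure occurs at $t = 4s+3$. The intervals for $c$ and $c+1$ are separated by a gap exactly for $c \le s+1$. Thus the property returns $s$ times before it disappears for good.

\begin{Example} \label{five}
For $s = 1$, the ideal $I \subset k[x_1,\dots,x_5]$ is generated by all squarefree cubic monomials except $x_1x_2x_3$. By Theorem \ref{gaps}, $I^{(t)}$ is sequentially Cohen--Macaulay if and only if $t \in \{1,2,3,4,5,6,8\}$.

After inverting any two variables, $I$ is generated by variables. So $I^t$ and $I^{(t)}$ have the same primary components of dimension at least two. By Lemma \ref{criterion}, $I^t$ is sequentially Cohen--Macaulay for the same set of exponents. Hence the test by one exponent $t \ge 3$ in \cite[Theorems 1.1 and 1.2]{MV} does not extend to squarefree cubics, for either kind of power.
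\end{Example}

Finally, let $M$ be a matroid of positive rank on $V$, with rank function $r$ and closure operator $\cl$. The {\em matroidal ideal} $I_M$ is generated by the monomials $\prod_{i \in B} x_i$, where $B$ is a basis of $M$. It is the Stanley--Reisner ideal of the complex of non-spanning sets, whose facets are the hyperplanes of $M$. A flat is {\em cyclic} if it is a union of circuits.

\begin{Theorem} \label{nested}
The ideal $I_M$ is sequentially Cohen--Macaulay if and only if the cyclic flats of $M$ form a chain.
\end{Theorem}

\begin{proof}
Assume that the cyclic flats form a chain, and order $V$ so that they are initial segments. A set $A$ is independent if and only if $|A \cap Z| \le r(Z)$ for all cyclic flats $Z$. So replacing an element of a basis by a larger element outside that basis gives a basis. Hence the complex of non-spanning sets is shifted. Shifted complexes are shellable \cite[Section 11]{BW}, and therefore sequentially Cohen--Macaulay \cite{St}.

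Conversely, suppose that $I_M$ is sequentially Cohen--Macaulay and that $Z_1,Z_2$ are incomparable cyclic flats. Choose a maximal set $X \subseteq V$ such that $F = \cl(Z_1 \cup X)$ and $G = \cl(Z_2 \cup X)$ are incomparable.

For $e \in F \setminus G$, the maximality of $X$ forces $F \subseteq \cl(G \cup \{e\})$. So $r(F \cup G) = r(G)+1$, and in the same way $r(F \cup G) = r(F)+1$. If there were an element $e \notin \cl(F \cup G)$, then $\cl(F \cup \{e\})$ and $\cl(G \cup \{e\})$ would be different flats of the same rank, against the maximality of $X$. Thus $F$ and $G$ are hyperplanes.

We may assume $|F| \le |G|$. By Lemma \ref{ridge} with $\a = 0$, there is $i \in F \setminus G$ such that $F - i$ lies in another hyperplane. So $F - i$ does not span $F$. But $i \notin X$ because $X \subseteq G$, and $Z_1 - i$ spans $Z_1$ because $Z_1$ is cyclic. Hence the subset $(Z_1 - i) \cup X$ of $F - i$ spans $F$, a contradiction.
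\end{proof}

The ideal of Example \ref{five} is $I_M$ for the matroid with cyclic flats $\emptyset \subset \{1,2,3\} \subset V$ of ranks $0,2,3$. So the condition of Theorem \ref{nested} does not guarantee that the higher powers are sequentially Cohen--Macaulay.

\begin{thebibliography}{99}

\bibitem{BS} S. Bandari and A. Soleyman Jahan, The cleanness of (symbolic) powers of Stanley--Reisner ideals, Czechoslovak Math. J. 67 (2017), 767--778.

\bibitem{Bj} A. Bj\"orner, Topological methods, in: Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BW} A. Bj\"orner and M. Wachs, Shellable nonpure complexes and posets II, Trans. Amer. Math. Soc. 349 (1997), 3945--3975.

\bibitem{Br} R.A. Brualdi, Comments on bases in dependence structures, Bull. Austral. Math. Soc. 1 (1969), 161--167.

\bibitem{Dr} A. Dress, A new algebraic criterion for shellability, Beitr\"age Algebra Geom. 34 (1993), 45--55.

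\bibitem{GGMS} I.M. Gelfand, R.M. Goresky, R.D. MacPherson and V.V. Serganova, Combinatorial geometries, convex polyhedra, and Schubert cells, Adv. Math. 63 (1987), 301--316.

\bibitem{HTYZ} H. Haghighi, N. Terai, S. Yassemi and R. Zaare-Nahandi, Sequentially $S_r$ simplicial complexes and sequentially $S_2$ graphs, Proc. Amer. Math. Soc. 139 (2011), 1993--2005.

\bibitem{HH} J. Herzog and T. Hibi, Cohen--Macaulay polymatroidal ideals, European J. Combin. 27 (2006), 513--517.

\bibitem{HP} J. Herzog and D. Popescu, Finite filtrations of modules and shellable multicomplexes, Manuscripta Math. 121 (2006), 385--410.

\bibitem{HLT} H.T.T. Hien, H.M. Lam and N.V. Trung, Decreasing behavior of the depth functions of edge ideals, J. Algebraic Combin. 59 (2024), 37--53.

\bibitem{HT} L.T. Hoa and T.N. Trung, Stability of depth and Cohen--Macaulayness of integral closures of powers of monomial ideals, Acta Math. Vietnam. 43 (2018), 67--81.

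\bibitem{HS} C. Huneke and I. Swanson, Integral Closure of Ideals, Rings, and Modules, Cambridge University Press, 2006.

\bibitem{JMS} M. Jafari, A. Mafi and H. Saremi, Sequentially Cohen--Macaulay matroidal ideals, arXiv:1902.05251.

\bibitem{JS} R. Jafari and H. Sabzrou, Associated radical ideals of monomial ideals, Comm. Algebra 47 (2019), 1029--1042.

\bibitem{MNS} A. Mafi, D. Naderi and H. Saremi, Vertex decomposability and weakly polymatroidal ideals, arXiv:2201.06756.

\bibitem{MT} N.C. Minh and N.V. Trung, Cohen--Macaulayness of monomial ideals and symbolic powers of Stanley--Reisner ideals, Adv. Math. 226 (2011), 1285--1306.

\bibitem{MV} N.C. Minh and T. Vu, The sequentially Cohen--Macaulay property for powers and symbolic powers of edge ideals, arXiv:2612.25750.

\bibitem{Ox} J. Oxley, Matroid Theory, second edition, Oxford University Press, 2011.

\bibitem{Sc} P. Schenzel, On the dimension filtration and Cohen--Macaulay filtered modules, in: Commutative Algebra and Algebraic Geometry (Ferrara), Dekker, 1999, 245--264.

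\bibitem{St} R.P. Stanley, Combinatorics and Commutative Algebra, second edition, Birkh\"auser, 1996.

\bibitem{Ta} Y. Takayama, Combinatorial characterizations of generalized Cohen--Macaulay monomial ideals, Bull. Math. Soc. Sci. Math. Roumanie 48 (2005), 327--344.

\bibitem{TT} N. Terai and N.V. Trung, Cohen--Macaulayness of large powers of Stanley--Reisner ideals, Adv. Math. 229 (2012), 711--730.

\bibitem{Va} M. Varbaro, Symbolic powers and matroids, Proc. Amer. Math. Soc. 139 (2011), 2357--2366.

\end{thebibliography}

\end{document}
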